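\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brp}{\mathrm{Br}^{\mathrm p}}
\newcommand{\Brs}{\mathrm{Br}^{\mathrm{ps}}}
\newcommand{\Brh}{\mathrm{Br}^{\mathrm h}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Piccl}{\mathrm{Pic}^{\mathrm{cl}}}
\newcommand{\br}{\mathfrak{br}}
\newcommand{\brp}{\mathfrak{br}^{\mathrm p}}
\newcommand{\brs}{\mathfrak{br}^{\mathrm{ps}}}
\newcommand{\pic}{\mathfrak{pic}}
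\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Einf}{\mathbb E_\infty}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\Q}{\mathsf Q}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\hC}{\mathrm hC_2}
\newcommand{\tC}{\mathrm tC_2}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
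\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}

\title{Involutive Brauer groups and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Poincar\'e Brauer group of Burghardt, Riggenbach and Yang for every quasicompact quasiseparated scheme with involution and good quotient, with no restriction on ramification or residue characteristics. The answer is built from two equivariant \'etale cohomology groups and a locally constant integer on the wild locus. It follows that their involutive Brauer group agrees with the group of Morita classes of ordinary Azumaya algebras with involution exactly when the involution is tame. We also construct a norm fiber sequence for arbitrary Poincar\'e rings, and prove a henselian invariance theorem for connective ones. As an application we prove Saltman's theorem for all connective $\Einf$-rings without inverting $2$, and show that connectivity cannot be omitted.
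\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}\label{ss:motivation}

Let $X$ be a quasicompact quasiseparated scheme with an involution $\lambda$ whose orbits lie in affine opens, and let $p\colon X\to Y$ be the quotient. A $\lambda$-involution of an Azumaya algebra on $X$ is an anti-automorphism which extends $\lambda$ and squares to the identity. Up to hermitian Morita equivalence, Azumaya algebras with $\lambda$-involution form a group $\Brh(X,\lambda)$. Parimala and Srinivas \cite{PS} studied this group when $2$ is invertible and $\lambda$ is either trivial or free, and in these two cases they embedded it into \'etale cohomology.

Burghardt, Riggenbach and Yang \cite{BRY} attach to every pair $(X,\lambda)$ three groups
\[
\Br(X,\lambda)\subseteq\Br'(X,\lambda)\subseteq\Brp(X,\lambda).
\]
The largest, the \emph{Poincar\'e Brauer group}, classifies invertible Poincar\'e $\infty$-categories over the perfect complexes on $X$. Their main theorem \cite[Theorem 1.1.1]{BRY} identifies the smallest, the \emph{involutive Brauer group}, with the group of Parimala and Srinivas in the two cases above. This leaves two questions open when $\lambda$ is ramified and nontrivial, or when $2$ is not invertible: what are these groups, and how are they related to ordinary algebras with involution? We answer both for all $(X,\lambda)$.

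Write $\bar s=\lambda(s)$. For an equivariant \'etale sheaf $F$ put
\[
\HH^i_{C_2}(X,F)=\HH^i\big(\mathrm R\Gamma_{\et}(X,F)^{\hC}\big),
\]
and let $F^-$ be the twist of $F$ by the sign character. Thus $C_2$ acts on $\Gm^-$ by $u\mapsto\bar u^{-1}$. For $a,a'\in\HH^1_{C_2}(X,\ZZ^-)$, let $(-1)^{a\cup a'}\in\HH^2_{C_2}(X,\Gm^-)$ be the image of their mod $2$ cup product under the map $\ZZ/2\to\Gm^-$ sending the generator to $-1$.

The \emph{wild locus} $W\subseteq Y$ is the closed subscheme cut out by the traces $s+\bar s$. Its points are the images of those fixed points of $\lambda$ whose residue field has characteristic $2$ and trivial action. We call $\lambda$ \emph{tame} if $W$ is empty. For $w\in W$, let $O_w$ be the strict henselization of $X$ at the point above $w$. Classes $a\in\HH^1_{C_2}(X,\ZZ^-)$ and $b\in\HH^2_{C_2}(X,\Gm^-)$ have germs
\[
a_w\in\HH^1_{C_2}(O_w,\ZZ^-)=\ZZ/2,\qquad
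b_w\in\HH^2_{C_2}(O_w,\Gm^-)=\frac{\{u\in O_w^\times: u\bar u=1\}}{\{v/\bar v: v\in O_w^\times\}}.
\]
Finally, $C(W,\ZZ)$ denotes the group of locally constant functions.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For every $(X,\lambda)$, the group $\Brp(X,\lambda)$ is naturally isomorphic to the group of triples
\[
(a,b,n)\in\HH^1_{C_2}(X,\ZZ^-)\times\HH^2_{C_2}(X,\Gm^-)\times C(W,\ZZ)
\]
which satisfy
\begin{equation}\label{eq:compatible}
a_w=n(w)\bmod 2\quad\text{and}\quad b_w=(-1)^{n(w)(n(w)-1)/2}\qquad\text{for all }w\in W,
\end{equation}
with addition
\[
(a,b,n)+(a',b',n')=\big(a+a',\ b+b'+(-1)^{a\cup a'},\ n+n'\big).
\]
The subgroup $\Br'(X,\lambda)$ is defined by $a=0$. The subgroup $\Br(X,\lambda)$ is defined by the further condition that the image of $b$ in $\HH^2_{\et}(X,\Gm)$ lies in $\Br(X)$.
\end{theorem}

This extends the comparison with Parimala--Srinivas to its exact range of validity.

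\begin{corollary}[Corollary~\ref{cor:classical}]\label{intro:classical}
There is a natural homomorphism $\Br(X,\lambda)\to\Brh(X,\lambda)$. It is an isomorphism if and only if $\lambda$ is tame. In particular, it is an isomorphism for every involution if $2$ is invertible, and for every free involution in any characteristic.
\end{corollary}

We also determine the kernel and image in the wild case. For affine $X$ the target is the equivariant Brauer group of Fr\"ohlich and Wall \cite{FrW}, so this answers the question raised in \cite[Remark 1.1.2]{BRY}.

\subsection{Deeper results}

The group $\Brp$ is $\pi_0$ of a spectrum $\brp(R)$, defined for any \emph{Poincar\'e ring} $R$. Such an $R$ has an underlying $\Einf$-ring with involution $R^e$, which it refines to a genuine $C_2$-ring spectrum $R^L$ with fixed points $R^{C_2}$. The fiber of $\brp(R)\to\br(R^e)$ is identified in \cite[Theorem 1.2.1]{BRY}, and for Borel $R$ that fiber sequence is continued to the right in \cite[\S7.1]{BRY}. We continue it for all $R$.

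\begin{theorem}\label{intro:rings}
Let $R$ be a Poincar\'e ring.
\begin{enumerate}
\item \textup{(Theorem~\ref{thm:norm})} The Hill--Hopkins--Ravenel norm induces a fiber sequence of connective spectra
\[
\brp(R)\longrightarrow\br(R^e)\xrightarrow{\ N\ }\br(R^L),
\]
where $\br(R^L)$ is the Brauer spectrum of $R^L$-modules in genuine $C_2$-spectra.
\item \textup{(Theorem~\ref{thm:rigid})} Let $R\to R'$ be a map of connective Poincar\'e rings which is bijective on $\pi_0(-)^e$ and surjective with henselian kernel on $\pi_0(-)^{C_2}$. Then $\Brp(R)\to\Brp(R')$ is an isomorphism.
\end{enumerate}
\end{theorem}

Saltman \cite{Sal} proved that a Brauer class over a commutative ring contains an algebra with a linear involution exactly when it is $2$-torsion. A version for ring spectra in which $2$ is invertible is stated in \cite[Theorem 1.2.7(1)]{BRY}, and removing that hypothesis is posed as a problem at the end of \cite[\S7.3]{BRY}. The hypothesis that matters turns out to be connectivity. Below, $R^{\mathrm t}$, $R^{\gs}$ and $R^{\mathrm s}$ denote the Tate, genuine symmetric and symmetric Poincar\'e structures. We call an Azumaya algebra \emph{involutive} over a Poincar\'e ring if it is Morita equivalent to an Azumaya algebra with genuine involution.

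\begin{theorem}[\S\ref{ss:saltman}]\label{intro:saltman}
Let $R$ be an $\Einf$-ring with trivial involution and let $A$ be an Azumaya $R$-algebra.
\begin{enumerate}
\item If $R$ is connective, then the following are equivalent: $A$ is involutive over $R^{\gs}$; $A$ is involutive over $R^{\mathrm s}$; $2[A]=0$ in $\pi_0\br(R)$.
\item If $2$ is invertible in $\pi_0R$, then $A$ is involutive over $R^{\mathrm s}$ if and only if the map $BC_2\to\Omega^\infty\br(R)$ classifying $A\otimes_RA$ with the swap action is null on $\RP^2\subset BC_2$. For $R=\CC[u^{\pm1}]$ with $|u|=2$, this is strictly stronger than $2[A]=0$.
\item $A$ is involutive over $R^{\mathrm t}$ if and only if $[A]=0$.
\end{enumerate}
\end{theorem}

Part (2) shows that \cite[Theorem 1.2.7(1)]{BRY} does not hold as stated for nonconnective rings, and supplies the corrected criterion. For nonconnective Poincar\'e rings we obtain the fiber sequence, but no cohomological formula.

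\begin{examples}
\leavevmode
\begin{enumerate}
\item (Corollary~\ref{cor:trivial}) If $X$ is connected and $X_{\FF_2}$ has $r<\infty$ connected components, then
\[
\Brp(X,\id)\cong\HH^2_{\mathrm{fppf}}(X,\mu_2)\times
\begin{cases}\ZZ/4&\text{if }r=0,\\ \ZZ^r&\text{if }r>0.\end{cases}
\]
\item (Corollary~\ref{cor:gs}) For a connective $\Einf$-ring $R$ with trivial involution, $\Brp(R^{\gs})\cong\Brp(\Spec\pi_0R,\id)$. This group is $\ZZ$ for $R=\mathbb S$, $\mathrm{MU}$, $\mathrm{ku}$, $\mathrm{ko}$ and $\mathrm{tmf}$.
\item (Example~\ref{ex:curve}) Let $X$ be a smooth projective curve over an algebraically closed field of characteristic $2$, and let $\lambda$ have $r$ fixed points, with $0<r<\infty$. Then $\Br(X,\lambda)\cong\ZZ^r$, $\Brh(X,\lambda)\cong(\ZZ/2)^r$, and the comparison map is zero.
\end{enumerate}
\end{examples}

\subsection{Outline}

In \S\ref{s:norm} we identify invertible Poincar\'e structures on the modules over an Azumaya algebra with Morita trivializations of its norm. In \S\ref{s:connective} we classify these trivializations \'etale locally and prove henselian invariance. In \S\ref{s:schemes} we compute the group of invertible categories with duality, and show that it differs from the Poincar\'e Brauer group only along $W$. This proves Theorem~\ref{intro:main}. The applications to ordinary algebras and to Saltman's theorem are in \S\ref{s:comparisons}.

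\subsection{Related work}

The definitions, and the module-theoretic description of $R$-linear hermitian structures, come from \cite{BRY}, which builds on \cite{CDH}. That paper computes $\Brp$ of an algebraically closed field, obtaining $\ZZ/4$ or $\ZZ$. Our local computation extends this to strictly henselian rings with arbitrary involution. The Picard group that enters it was known in special cases; see for instance \cite[Theorem 5.2]{DHM} for the constant Mackey functor $\underline{\FF}_2$.

First and Williams \cite{FiW} developed the theory of ordinary Azumaya algebras with ramified involution. They introduced the local types of which our $b_w$ is a version, proved Saltman's theorem in that setting, and suggested extending the work of Parimala--Srinivas to it. Lemma~\ref{lem:cases} is close to their structure theorem for rings with involution and local fixed ring. Proposition~\ref{prop:hermitian} is classical hermitian Morita theory in the language of stacks, and we claim little novelty for it. It uses the doubling of the degree familiar from \cite{KPS,FiW}.

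For trivial involutions, Hoyois and Land \cite[\S5]{HL} define a Poincar\'e--Brauer stack directly, as a pullback involving the inversion action on the extended Brauer stack. We also pass through that action, but our aim is to classify the invertible Poincar\'e $\infty$-categories. We do not compare the two notions.

Group laws twisted by a cup product go back to the graded Brauer groups of Wall \cite{Wall} and Donovan--Karoubi \cite{DK}; see \cite{KW} for spaces with involution. The counterexample in Theorem~\ref{intro:saltman}(2) transports to ring spectra the fact that central simple superalgebras of odd type have no superinvolution of the first kind \cite[Theorem 28]{EV}.

\subsection{Conventions}

Small stable $\infty$-categories are idempotent complete, and so are their tensor products. An Azumaya algebra over a ring spectrum is meant in the sense of \cite{AG}; the classical ones are called \emph{ordinary}. The group $\Br(X)$ is that of ordinary Azumaya algebras, and the derived Brauer group is always written $\pi_0\br$. We write $\Pic=\pi_0\pic$, and $\Piccl$ for the group of line bundles.

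For a genuine $C_2$-spectrum $M$, we write $M^e$, $M^{C_2}$ and $M^\varphi$ for the underlying spectrum, the fixed points and the geometric fixed points. We call $M$ connective if $M^e$ and $M^\varphi$ are connective. In that case $M^{C_2}$ is connective, and $\pi_0M^\varphi$ is the cokernel of the transfer $\tr\colon\pi_0M^e\to\pi_0M^{C_2}$. Modules over a genuine $C_2$-ring spectrum are taken in $\Sp^{C_2}$. The sign representation is $\sigma$. A \emph{scheme with involution} is a pair $(X,\lambda)$ as in \S\ref{ss:motivation}.

\section{The norm fiber sequence}\label{s:norm}

In this section we prove Theorem~\ref{intro:rings}(1). The idea is to use the $\infty$-category of all hermitian structures on an invertible category as the definition of its norm. We first collect the results we need from the literature.

\subsection{Poincar\'e rings and their linear categories}

\begin{recollection}[{\cite[\S3.1]{BRY}}]\label{rec:rings}
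A Poincar\'e ring $R$ is an $\Einf$-ring $R^e$ with $C_2$-action, together with a factorization $R^e\to R^\varphi\to(R^e)^{\tC}$ of the Tate-valued norm. It functorially determines a commutative algebra $R^L$ in $\Sp^{C_2}$ with underlying ring $R^e$ and geometric fixed points $R^\varphi$, an algebra map $N^{C_2}R^e\to R^L$, and a symmetric monoidal Poincar\'e $\infty$-category $\Mod^{\mathrm p}_R=(\Mod^\omega_{R^e},\Q_R)$.

The Tate, genuine symmetric and symmetric structures have $R^\varphi$ equal to $R^e$, $\tau_{\geq0}(R^e)^{\tC}$ and $(R^e)^{\tC}$, respectively; the second requires $R^e$ to be connective. For a discrete ring $S$ with involution, $(S^{\gs})^L$ is the Eilenberg--MacLane spectrum of the fixed point Mackey functor.

The relative norm
\[
N_R\colon\Mod_{R^e}\to\Mod_{R^L},\qquad N_RM=N^{C_2}M\otimes_{N^{C_2}R^e}R^L,
\]
is symmetric monoidal and preserves sifted colimits. It satisfies
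\[
(N_RM)^e=M\otimes_{R^e}\lambda^*M,\qquad (N_RM)^\varphi=M\otimes_{R^e}R^\varphi,\qquad N_R(\Sigma R^e)=S^{1+\sigma}\otimes R^L.
\]
\end{recollection}

\begin{recollection}[{\cite[\S4.1, \S6.2, \S6.3]{BRY}}]\label{rec:linear}
Let $\Cat^{\mathrm p}_R\subseteq\Cat^{\mathrm h}_R$ be the symmetric monoidal $\infty$-categories of $\Mod^{\mathrm p}_R$-modules in Poincar\'e and in hermitian $\infty$-categories. By definition $\brp(R)=\pic(\Cat^{\mathrm p}_R)$. The forgetful functor $\theta$ from $\Cat^{\mathrm h}_R$ to small $R^e$-linear stable $\infty$-categories is symmetric monoidal, and the following hold.
\begin{enumerate}
\item For an $R^e$-algebra $A$, the fiber of $\theta$ over $\Mod_A^\omega$ is $\Mod_{N_RA}$. An $N_RA$-module $M$ defines an object of $\Cat^{\mathrm p}_R$ if $M^e$ is an invertible bimodule.
\item The tensor product of the objects defined by $(A,M)$ and $(A',M')$ is defined by $(A\otimes_{R^e}A',M\otimes_{R^L}M')$. In particular, base change along a map of Poincar\'e rings acts by extension of scalars.
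\item The fiber of $\brp(R)\to\br(R^e)$ is $\pic(R^L)$, and the connecting map $\Pic(R^e)\to\Pic(R^L)$ is induced by $N_R$. The loop space of $\brp(R)$ is the space of tensor-invertible Poincar\'e objects of $\Mod^{\mathrm p}_R$.
\item An Azumaya $R^e$-algebra is involutive over $R$ if and only if its class lies in the image of $\Brp(R)\to\pi_0\br(R^e)$.
\end{enumerate}
\end{recollection}

\begin{recollection}[{\cite{Toen}, \cite[Theorems 3.15 and 5.11, \S\S6--7]{AG}}]\label{rec:AG}
Let $E$ be an $\Einf$-ring. The invertible small $E$-linear stable $\infty$-categories are the $\Mod^\omega_A$ with $A$ Azumaya. Suppose that $E$ is connective. Then every Azumaya algebra becomes Morita trivial over a faithfully flat \'etale extension, and every invertible module is Zariski locally a shift of $E$. The functor $\br$ is an \'etale sheaf and sits in a fiber sequence
\[
B^2\mathrm{GL}_1\longrightarrow\br\xrightarrow{\ \deg\ }B\ZZ.
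\]
The space of sections of $B^2\mathrm{GL}_1$ over $E$ has $\pi_0=\HH^2_{\et}(\pi_0E,\Gm)$ and $\pi_1=\Piccl(\pi_0E)$. The group $\pi_0\br(E)$ is an extension of $\HH^1_{\et}(\pi_0E,\ZZ)$ by $\HH^2_{\et}(\pi_0E,\Gm)$, and $\br(E)\to\br(\pi_0E)$ is bijective on $\pi_0$ and $\pi_1$.

We also use \'etale rigidity \cite[\S7.5]{HA}. For any $E$, an \'etale $\pi_0E$-algebra $C$ lifts uniquely to an \'etale $E$-algebra $E_C$, and $\Map_E(E_C,F)=\Hom_{\pi_0E}(C,\pi_0F)$ for every $\Einf$-$E$-algebra $F$.
\end{recollection}

\subsection{Poincar\'e structures as splittings}

\begin{definition}
Let $T$ be a commutative algebra in $\Sp^{C_2}$. Put $\br(T)=\pic(\Mod_{\Mod_T}(\mathrm{Pr}^{\mathrm L}))$. A \emph{splitting} of a $T$-algebra $\Lambda$ is a $\Lambda$-module $M$ such that $M\otimes_T-\colon\Mod_T\to\Mod_\Lambda$ is an equivalence. Write $\Spl(\Lambda)$ for the space of splittings. It is either empty or a torsor under $\pic(T)$.
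\end{definition}

\begin{lemma}\label{lem:unit}
Let $x\colon\mathbf 1\to M$ and $y\colon\mathbf 1\to M'$ be maps in a symmetric monoidal $\infty$-category. If $x\otimes y$ is an equivalence, then so is $x$.
\end{lemma}
\begin{proof}
The object $M'$ is invertible. From $x\otimes y=(M\otimes y)\circ x$ we see that $x$ has a left inverse. From $x\otimes y=(x\otimes M')\circ y$ we see that $x\otimes M'$, and hence $x$, has a right inverse.
\end{proof}

\begin{theorem}\label{thm:norm}
For every Poincar\'e ring $R$ there is a fiber sequence of connective spectra
\[
\brp(R)\longrightarrow\br(R^e)\xrightarrow{\ N\ }\br(R^L),\qquad N(\Mod_A^\omega)=\Mod_{N_RA}.
\]
The fiber of the first map over $\Mod^\omega_A$ is $\Spl(N_RA)$. In particular, $A$ is involutive over $R$ if and only if $N_RA$ has a splitting.
\end{theorem}
\begin{proof}
Regard $\mathcal G=\Omega^\infty\br(R^e)$ as a symmetric monoidal groupoid, and let $\mathcal E\to\mathcal G$ be the pullback of $\theta$. Since $\mathcal G^\otimes\to\mathrm{Fin}_*$ is a left fibration, $\mathcal E^\otimes\to\mathcal G^\otimes$ is a cocartesian fibration. It is classified by a lax symmetric monoidal functor $H$ from $\mathcal G$ to large $\infty$-categories. By Recollection~\ref{rec:linear}(1) and (2), we have $H(\Mod_A^\omega)=\Mod_{N_RA}$, and the structure functors preserve colimits in each variable. Hence $H$ lifts to a lax symmetric monoidal functor
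\[
H\colon\mathcal G\longrightarrow\mathcal L:=\Mod_{\Mod_{R^L}}(\mathrm{Pr}^{\mathrm L})
\]
which preserves the unit. Its structure maps are the canonical functors
\[
\Mod_{N_RA}\otimes_{\Mod_{R^L}}\Mod_{N_RA'}\longrightarrow\Mod_{N_RA\otimes_{R^L}N_RA'},
\]
and these are equivalences by \cite[Theorem 4.8.5.16]{HA}. So $H$ is symmetric monoidal and defines the map $N$.

The core of an object $\mathcal N$ of $\mathcal L$ is $\Map_{\mathcal L}(\mathbf 1,\mathcal N)$, compatibly with the lax monoidal structures. Therefore $\mathcal E^\simeq\simeq\mathcal G\times_{\mathcal L}\mathcal L_{\mathbf 1/}$ as $\Einf$-spaces. By Lemma~\ref{lem:unit}, a point $(\mathcal C,\mathbf 1\to H(\mathcal C))$ is invertible exactly when its arrow is an equivalence. Thus $\pic(\Cat^{\mathrm h}_R)=\pic(\mathcal E)$ is the fiber of $N$, and its fiber over $\Mod_A^\omega$ is $\Spl(N_RA)$.

It remains to see that $\pic(\Cat^{\mathrm p}_R)=\pic(\Cat^{\mathrm h}_R)$. If $M$ splits $N_RA$, then $M^e$ gives an equivalence $\Mod_{R^e}\simeq\Mod_A\otimes_{R^e}\Mod_{\lambda^*A}$. Since $A$ is Azumaya, this means that $M^e$ is an invertible bimodule. So every invertible object of $\Cat^{\mathrm h}_R$ is Poincar\'e by Recollection~\ref{rec:linear}(1). Finally, hermitian equivalences between Poincar\'e $\infty$-categories automatically preserve the dualities.
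\end{proof}

\section{Connective Poincar\'e rings}\label{s:connective}

We now study splittings \'etale locally on the fixed points of a connective Poincar\'e ring. We show in \S\ref{ss:local} that locally they are unique up to representation spheres, and in \S\ref{ss:exist} that locally they exist. Henselian invariance follows in \S\ref{ss:rigid}.

\subsection{Invertible modules over strict henselizations}\label{ss:local}

\begin{notation}
Throughout this section $R$ is a Poincar\'e ring with $R^L$ connective, and
\[
S=\pi_0R^e,\qquad B=\pi_0R^{C_2}.
\]
The $\infty$-category $\Mod_{R^L}$ is linear over $R^{C_2}$, the endomorphism ring of its unit. For an ind-\'etale $B$-algebra $C$ and an $R^L$-module $M$, put $M_C=M\otimes_{R^{C_2}}(R^{C_2})_C$. This operation commutes with $(-)^e$, $(-)^{C_2}$ and $(-)^\varphi$, because these functors preserve colimits.

Given a geometric point of $\Spec B$ with strict henselization $B^{\sh}$, we write
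\[
T=R^L_{B^{\sh}},\qquad O=\pi_0T^e=S\otimes_BB^{\sh}.
\]
Then $\pi_0T^{C_2}=B^{\sh}$ and $\pi_0T^\varphi=B^{\sh}/\tr(O)$. We use $T$ only as a commutative algebra in $\Sp^{C_2}$, and do not need a Poincar\'e structure on it.
\end{notation}

\begin{lemma}\label{lem:sheaf}
Let $A$ be an Azumaya $R^e$-algebra and put $\Lambda=N_RA$. Then $C\mapsto\Spl(\Lambda_C)$ is an \'etale sheaf on $\Spec B$, with stalks $\Spl(\Lambda_{B^{\sh}})$.
\end{lemma}
\begin{proof}
Linear $\infty$-categories satisfy \'etale descent \cite[\S5]{DAG}. So $C\mapsto\Mod_{\Lambda_C}$ and $C\mapsto\Mod_{R^L_C}$ are sheaves, and being a splitting is a local condition.

A splitting is a compact module. For a compact $\Lambda$-module $M$, the right adjoint $\underline{\hom}_\Lambda(M,-)$ of $M\otimes-$ is $R^L$-linear, preserves colimits and commutes with base change. Hence $M$ is a splitting if and only if the unit $R^L\to\underline{\hom}_\Lambda(M,M)$ and the counit $M\otimes\underline{\hom}_\Lambda(M,\Lambda)\to\Lambda$ are equivalences. These are maps of compact $R^L$-modules, because $\Lambda$ is the norm of a dualizable module. Since $\infty$-categories of compact modules commute with filtered colimits of rings, so do spaces of splittings.
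\end{proof}

\begin{lemma}\label{lem:cases}
A geometric point of $\Spec B$ is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Empty:} $O=0$.
\item \emph{Split:} $O$ is a product of two strictly henselian local rings, which $\lambda$ interchanges.
\item \emph{Tame:} $O$ is strictly henselian local, and its residue field has characteristic $\neq2$ and trivial action.
\item \emph{Wild:} $O$ is strictly henselian local, and its residue field has characteristic $2$ and trivial action.
\end{itemize}
At split and tame points $T^\varphi=0$. At empty and wild points $\pi_0T^\varphi$ is strictly henselian local.
\end{lemma}
\begin{proof}
For $s\in S$, the elements $s+\bar s$ and $s\bar s$ come from $B$, by the transfer and by the map $N^{C_2}R^e\to R^L$. So $S$ is integral over $B$. Let $k$ be an algebraic closure of the residue field of $B^{\sh}$, and let $f,g\colon S\to k$ be $B$-algebra maps. For each $s$, the element $g(s)$ is a root of $(Z-f(s))(Z-f(\bar s))$. Thus $S$ is the union of the additive subgroups $\{g=f\}$ and $\{g=f\lambda\}$, and one of them is all of $S$.

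Since $O$ is integral over $B^{\sh}$, whose residue field is separably closed, these maps $S\to k$ correspond bijectively to the maximal ideals of $O$. So there are at most two maximal ideals, and $\lambda$ permutes them transitively. If there is only one, then $f=f\lambda$ and the action on the residue field is trivial. A semilocal integral algebra over a strictly henselian ring is a product of strictly henselian local rings. This gives the four cases.

If $O=0$, then $\pi_0T^\varphi=B^{\sh}$. Otherwise $\tr(s)\in B^{\sh}$ is a unit if and only if its image $s+\bar s\in O$ is a unit. This happens for a nontrivial idempotent $s$ in the split case, for $s=1$ in the tame case, and never in the wild case.
\end{proof}

\begin{proposition}\label{prop:pic}
The homomorphism $\ZZ\oplus\ZZ\sigma\to\Pic(T)$, $V\mapsto S^V\otimes T$, is surjective. Its kernel is generated by $\sigma$ at an empty point, by $1-\sigma$ at a split point, and by $2-2\sigma$ at a tame point. At a wild point it is an isomorphism.
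\end{proposition}
\begin{proof}
At an empty point $\Mod_T=\Mod_{T^\varphi}$, and the claim follows from Recollection~\ref{rec:AG}. In the other cases let $M$ be an invertible $T$-module. The degree of $M^e$ is a $\lambda$-invariant locally constant function on $\Spec O$, so it is a constant $d(M)$, and $M^e\simeq\Sigma^{d(M)}T^e$.

At split and tame points, equivalences of $T$-modules are detected on underlying spectra. Suppose that $d(M)=0$. An element $m\in\pi_0M^e$ gives a map $\tr(m)\colon T\to M$, which is an equivalence as soon as $m+\bar m$ generates $\pi_0M^e$. At a split point we can take for $m$ a generator of one of the two factors. So $d\colon\Pic(T)\to\ZZ$ is bijective.

At a tame point, $C_2$ acts by a sign $\epsilon(M)$ on the reduction of $\pi_{d(M)}M^e$ modulo the maximal ideal. If $d(M)=0$ and $\epsilon(M)=1$, we can take for $m$ any generator. So $(d,\epsilon)\colon\Pic(T)\to\ZZ\times\{\pm1\}$ is injective. It sends $S^1$ to $(1,1)$ and $S^\sigma$ to $(1,-1)$, which proves the claim in this case.

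At a wild point we also have $M^\varphi\simeq\Sigma^{d'(M)}T^\varphi$ for a unique integer $d'(M)$. The map $(d,d')$ sends $S^1$ to $(1,1)$ and $S^\sigma$ to $(1,0)$, so it suffices to show that it is injective. If $d(M)=d'(M)=0$, then $M$ and $M^{-1}$ are connective. We can therefore lift generators of $\pi_0M^\varphi$ and $\pi_0(M^{-1})^\varphi$ to maps $x\colon T\to M$ and $y\colon T\to M^{-1}$. The element $x\otimes y$ of the local ring $B^{\sh}$ is a unit in its nonzero quotient $\pi_0T^\varphi$, so it is a unit. By Lemma~\ref{lem:unit}, $x$ is an equivalence.
\end{proof}

\subsection{Local existence of splittings}\label{ss:exist}

\begin{proposition}\label{prop:exist}
For every Azumaya $R^e$-algebra $A$, the algebra $N_RA$ has splittings \'etale locally on $\Spec B$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sheaf} it suffices to split $N_RA\otimes_{R^L}T$ at each geometric point. Choose a faithfully flat \'etale map $R^e\to E$ over which $A$ is Morita trivial. The functor $N_R$ preserves relative tensor products, hence Morita equivalences. So $N_RA$ splits over $N_RE$, and it suffices to find a map of commutative $R^L$-algebras $N_RE\to T$.

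For an $S$-algebra $F$ write $h(F)=\Hom_S(\pi_0E,F)$. A map of commutative algebras in $\Sp^{C_2}$ consists of an equivariant map on underlying rings, a map on geometric fixed points, and a homotopy between the resulting maps to the Tate construction. The underlying ring of $N^{C_2}E$ is the free $\Einf$-ring with $C_2$-action on $E$, and its geometric fixed points are $E$. By \'etale rigidity, the space of maps $N_RE\to T$ is therefore the set
\begin{equation}\label{eq:maps}
h(O)\times_{h(\pi_0(T^e)^{\tC})}h(\pi_0T^\varphi),
\end{equation}
where $S$ maps to $\pi_0T^\varphi$ through $R^e\to R^\varphi$. The two outer sets are nonempty, since $O$ and $\pi_0T^\varphi$ are finite (possibly empty) products of strictly henselian local rings. At a point which is not wild we have $(T^e)^{\tC}=0$, and we are done.

Suppose the point is wild, and let $k$ be the residue field of $O$. The equivariant map $T^e\to k$ induces a ring map $\pi_0(T^e)^{\tC}\to\pi_0k^{\tC}=k$. The ring $\pi_0(T^e)^{\hC}$ is local, because its map to $O$ detects units. It surjects onto $\pi_0(T^e)^{\tC}$, because $T^e$ is connective. So $\pi_0(T^e)^{\tC}$ is local. Now consider
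\[
h(\pi_0T^\varphi)\longrightarrow h(\pi_0(T^e)^{\tC})\longrightarrow h(k).
\]
The second map is injective, since two sections of an affine \'etale morphism over a connected base agree if they agree at one point. The map $B^{\sh}\to\pi_0T^\varphi\to k$ equals $B^{\sh}\to O\to k$, so $\pi_0T^\varphi\to k$ is a local map out of a strictly henselian ring. Hence the composite above is bijective. It follows that the first map is bijective, and that \eqref{eq:maps} is nonempty.
\end{proof}

\subsection{Henselian invariance}\label{ss:rigid}

\begin{construction}\label{cons:beta}
Let $\mathcal S_A$ be the sheaf of connected components of $C\mapsto\Spl((N_RA)_C)$, and call its global sections \emph{types}. By Proposition~\ref{prop:exist}, $\mathcal S_A$ is a torsor under the sheaf $\mathcal P_R$ associated with $C\mapsto\Pic(R^L_C)$.

The automorphisms of the unit of $\Mod_{R^L_C}$ are the units of $(R^{C_2})_C$. So the splittings of a given type $t$ form a torsor under $B\mathrm{GL}_1$ over $R^{C_2}$. By Recollection~\ref{rec:AG}, this torsor has a class
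\[
\beta(t)\in\HH^2_{\et}(B,\Gm).
\]
The fiber of $\pi_0\Spl(N_RA)\to\mathcal S_A(B)$ over $t$ is empty if $\beta(t)\neq0$, and is a torsor under $\Piccl(B)$ if $\beta(t)=0$. All of this is compatible with base change in $R$.
\end{construction}

\begin{recollection}\label{rec:hensel}
Let $(B,I)$ be a henselian pair and let $i\colon\Spec B/I\to\Spec B$ be the inclusion. For every \'etale sheaf of sets $\mathcal F$, the map $\mathcal F(B)\to(i^*\mathcal F)(B/I)$ is bijective \cite[Tag 09ZH]{Stacks}. The map $\Piccl(B)\to\Piccl(B/I)$ is bijective, and $\HH^2_{\et}(B,\Gm)\to\HH^2_{\et}(B/I,\Gm)$ is injective \cite[Theorem 2.1.6]{BC}. The last statement is due to Gabber.
\end{recollection}

\begin{theorem}\label{thm:rigid}
Let $R\to R'$ be a map of connective Poincar\'e rings. Suppose that $S\to S'$ is bijective and that $B\to B'$ is surjective with henselian kernel. Then $\Brp(R)\to\Brp(R')$ is an isomorphism.
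\end{theorem}
\begin{proof}
The map $\br(R^e)\to\br(R'^e)$ is bijective on $\pi_0$ and $\pi_1$. By Theorem~\ref{thm:norm}, it therefore suffices to show that
\[
\pi_0\Spl(N_RA)\longrightarrow\pi_0\Spl(N_{R'}A')
\]
is bijective for each Azumaya $R^e$-algebra $A$ with base change $A'$.

Let $i\colon\Spec B'\to\Spec B$ be the inclusion. At a geometric point of $\Spec B'$, the ring with involution $O$ is the same for $R$ and for $R'$. So $i^*\mathcal P_R\to\mathcal P_{R'}$ is an isomorphism by Proposition~\ref{prop:pic}, and hence so is the map of torsors $i^*\mathcal S_A\to\mathcal S_{A'}$. Now apply the three statements of Recollection~\ref{rec:hensel} to Construction~\ref{cons:beta}. They show that types for $A$ correspond bijectively to types for $A'$, that $\beta$ vanishes on a type if and only if it vanishes on its image, and that in this case the splittings of the two types correspond bijectively.
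\end{proof}

\begin{corollary}\label{cor:gs}
Let $E$ be a connective $\Einf$-ring with $C_2$-action and put $S=\pi_0E$. Suppose that $\pi_0(E^{\hC})\to S^{C_2}$ is surjective, as is the case for the trivial action. Then $\Brp(E^{\gs})\to\Brp(S^{\gs})$ is an isomorphism.
\end{corollary}
\begin{proof}
The fixed points of $E^{\gs}$ are $\tau_{\geq0}F$, where $F=E^{\hC}$, so $B=\pi_0F$. For an \'etale $B$-algebra $C$, \'etale rigidity gives
\[
\Hom_B(C,B)=\Map_F(F_C,E^{\hC})=\Map_F(F_C,E)^{\hC}=\Hom_B(C,S)^{C_2}=\Hom_B(C,S^{C_2}).
\]
Thus the kernel of $B\to S^{C_2}$ is henselian \cite[Tag 09XI]{Stacks}, and Theorem~\ref{thm:rigid} applies.
\end{proof}

\section{The Poincar\'e Brauer group of a scheme with involution}\label{s:schemes}

In this section we prove Theorem~\ref{intro:main}. A Poincar\'e structure has an underlying duality. We classify invertible categories with duality in \S\ref{ss:duality}, and determine in \S\ref{ss:main} what is lost in passing to them. Computations follow in \S\ref{ss:examples}.

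\subsection{Invertible categories with duality}\label{ss:duality}

\begin{recollection}[{\cite[\S6.2, \S6.3, \S7.2]{BRY}}]\label{rec:schemes}
Let $(X,\lambda)$ be a scheme with involution. For an \'etale map $V\to Y$ with $V$ affine, write $X\times_YV=\Spec S_V$. Then $\Brp(X,\lambda)=\pi_0\lim_V\brp(S_V^{\gs})$.

A stable $\infty$-category with duality is a homotopy fixed point for $\mathcal C\mapsto\mathcal C^{\op}$, and passage from a Poincar\'e structure to its duality is symmetric monoidal; see \cite[\S7.2]{CDH} and \cite[\S3.1]{CHN}. This gives a map
\[
u\colon\brp(X,\lambda)\longrightarrow\brs(X,\lambda):=\tau_{\geq0}\big(\br(X)^{\hC}\big).
\]
Here the action is $\mathcal C\mapsto\lambda^*\mathcal C^{\op}$, the diagonal of $\lambda$ and of the involution $(-)^{\op}$ of the sheaf $\br$. The latter inverts invertible modules and units. So on schemes there is an equivariant fiber sequence of sheaves
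\begin{equation}\label{eq:deg}
B^2\Gm^-\longrightarrow\br\xrightarrow{\ \deg\ }B\ZZ^-.
\end{equation}
The group $\Br'(X,\lambda)$ is the kernel of $\deg\circ\,u\colon\Brp(X,\lambda)\to\HH^1_{C_2}(X,\ZZ^-)$. The group $\Br(X,\lambda)$ consists of the elements of $\Br'(X,\lambda)$ whose underlying class lies in $\Br(X)$.
\end{recollection}

\begin{notation}
Put $\Brs=\pi_0\brs$. Let $\omega$ be the class of $(\Mod^\omega,\Sigma\Q)$ in $\Brp$, and also its image in $\Brs$. Let $x$ be the nonzero element of $\HH^1(C_2,\ZZ^-)=\ZZ/2$. We use the same letter for its pullbacks and its reduction mod $2$.
\end{notation}

\begin{proposition}\label{prop:ps}
There is a natural bijection $\Brs(X,\lambda)\cong\HH^1_{C_2}(X,\ZZ^-)\times\HH^2_{C_2}(X,\Gm^-)$ under which the maps in \eqref{eq:deg} become the inclusion of the second factor and the projection to the first, and
\[
(a,b)+(a',b')=\big(a+a',\ b+b'+(-1)^{a\cup a'}\big),\qquad n\omega=\Big(nx,\ \tfrac{n(n-1)}2\cdot(-1)^{x\cup x}\Big).
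\]
\end{proposition}
\begin{proof}
Let $K=\Omega^\infty\tau_{\geq1}\br(\ZZ)$, with the involution $(-)^{\op}$. It sits in an equivariant fiber sequence $B^2\{\pm1\}\to K\to B\ZZ^-$. Base change maps the associated sequence of constant sheaves to \eqref{eq:deg}.

Let $D$ be the usual duality on $\Mod^\omega_\ZZ$. Then $D$ and $\Sigma D$ are two homotopy fixed points of $K$ with the same underlying point. Since $S^\sigma$ is the unreduced suspension of $C_2$, they define an equivariant map $S^\sigma\to K$, pointed by $D$. Its underlying loop is the autoequivalence $(\Sigma D)D^{-1}=\Sigma$, which generates $\pi_1K$. So the composite $S^\sigma\to B\ZZ^-$ is an equivalence, and we obtain a pointed equivariant section $s\colon B\ZZ^-\to K$. The duality $\Sigma D$ acts on degrees by $m\mapsto1-m$, which has no fixed point. Hence the second fixed point represents $x$, and $s(x)=\omega$.

It follows that $(a,b)\mapsto s(a)+b$ is an equivariant equivalence $B\ZZ^-\times B^2\Gm^-\to\Omega^\infty\br$ of sheaves of spaces. Taking sections over $X$, homotopy fixed points and $\pi_0$ gives the bijection.

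The difference $s(a)+s(a')-s(a+a')$ is an equivariant map $S^\sigma\times S^\sigma\to B^2\{\pm1\}$. It defines a class $c$ of degree $2$ in mod $2$ Borel cohomology, which vanishes on both axes. By the Leray--Hirsch theorem this cohomology is free over $\FF_2[x]$ on $1,a,a',a\cup a'$, where $a$ and $a'$ are the tautological classes. So either $c=0$ or $c=a\cup a'$.

If $c=0$, then $2\omega=s(2x)=0$ over $\ZZ$. The duality $\Sigma^2D$ would then have a Poincar\'e object with invertible underlying module. That module must be $\Sigma\ZZ$, and the form would be a nondegenerate skew-symmetric form on $\ZZ$, which does not exist. So $c=a\cup a'$. This proves the addition formula, and the formula for $n\omega$ follows by induction from $\omega=(x,0)$.
\end{proof}

\subsection{The contribution of the wild locus}\label{ss:main}

Both $V\mapsto\brp(S_V^{\gs})$ and $V\mapsto\brs(\Spec S_V,\lambda)$ are \'etale sheaves on $Y$. For the second this follows from descent for $\br$. For the first it is \cite[Theorem 1.2.1(4)]{BRY}; it also follows from Theorem~\ref{thm:norm} and Lemma~\ref{lem:sheaf}, since $\brp$ maps to a sheaf and all the fibers are sheaves. Let $\TT$ and $\TT^{\mathrm{ps}}$ be their sheaves of connected components, and let $i\colon W\to Y$ be the inclusion.

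\begin{lemma}\label{lem:loops}
For every discrete ring $S$ with involution, $\Omega u\colon\Omega\brp(S^{\gs})\to\Omega\brs(\Spec S,\lambda)$ is an equivalence of spaces.
\end{lemma}
\begin{proof}
The two sides are the spaces of tensor-invertible Poincar\'e objects for $\Q_{S^{\gs}}$ and for $\Q_{S^{\mathrm s}}$; see Recollection~\ref{rec:linear}(3) and \cite[Proposition 2.2.11]{CDH}. So it suffices to show that $\Omega^\infty\Q_{S^{\gs}}(L)\to\Omega^\infty\Q_{S^{\mathrm s}}(L)$ is an equivalence for each invertible module $L$ with $L\simeq\lambda^*L^{-1}$. Comparing linear parts gives a fiber sequence
\[
\Q_{S^{\gs}}(L)\longrightarrow\Q_{S^{\mathrm s}}(L)\longrightarrow\hom_S(L,\tau_{<0}S^{\tC}).
\]
Decompose $S=S_0\times S_+\times S_-$ according to the sign of the degree of $L$. The involution interchanges $S_+$ and $S_-$, so $S^{\tC}=S_0^{\tC}$. The module $L\otimes_SS_0$ is projective. Hence the third term has homotopy only in negative degrees.
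\end{proof}

\begin{lemma}\label{lem:stalks}
The map $u\colon\TT\to\TT^{\mathrm{ps}}$ is an isomorphism over $Y\setminus W$, and $n\mapsto n\omega$ is an isomorphism from the constant sheaf $\ZZ$ to $i^*\TT$.
\end{lemma}
\begin{proof}
Fix a geometric point $y$ of $Y$ and use the notation of \S\ref{ss:local}. Since $\OO_Y\subseteq p_*\OO_X$, the point is not empty. It is wild exactly when it lies in $W$. As $O$ is a product of strictly henselian rings, every derived Brauer class vanishes near $y$. So Recollection~\ref{rec:linear}(3) gives
\[
\TT_y=\operatorname{coker}\big(N\colon\Pic(O)\to\Pic(T)\big),
\]
with $\omega$ the image of $S^1\otimes T$. We now apply Proposition~\ref{prop:pic}. At a split point $N$ is the sum map $\ZZ^2\to\ZZ$. At the other points its image is generated by $1+\sigma$. Hence $\TT_y$ is generated by $\omega$, and
\begin{equation}\label{eq:stalks}
\TT_y\cong\begin{cases}0&\text{if $y$ is split},\\ \ZZ/4&\text{if $y$ is tame},\\ \ZZ&\text{if $y$ is wild}.\end{cases}
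\end{equation}
This proves the second assertion.

By Proposition~\ref{prop:ps}, the stalk $\TT^{\mathrm{ps}}_y$ is the set $\HH^1(C_2,C(\Spec O,\ZZ)^-)\times\HH^2(C_2,(O^\times)^-)$. At a split point both modules are induced, so the stalk vanishes. At a tame point the first factor is $\ZZ/2$, and the second is $\{v:v\bar v=1\}/\{v/\bar v\}$. Reduction modulo the maximal ideal maps the latter onto $\{\pm1\}$. This map is injective: if $v\bar v=1$ and $v\equiv1$, then $1+v$ is a unit and $v=(1+v)/(1+\bar v)$. So $\TT^{\mathrm{ps}}_y$ has four elements, and they are the multiples of $\omega$ by Proposition~\ref{prop:ps}.
\end{proof}

\begin{theorem}\label{thm:main}
For every scheme with involution there is a natural isomorphism
\[
\Brp(X,\lambda)\cong\big\{(c,n)\in\Brs(X,\lambda)\times C(W,\ZZ)\ :\ c_w=n(w)\,\omega\text{ in }\TT^{\mathrm{ps}}_w\text{ for all }w\in W\big\},
\]
whose first component is $u$. Consequently Theorem~\ref{intro:main} holds.
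\end{theorem}
\begin{proof}
By Lemma~\ref{lem:loops}, $u$ identifies the identity components of the two sheaves. So $\brp\simeq\brs\times_{\TT^{\mathrm{ps}}}\TT$. By Lemma~\ref{lem:stalks} we have $\TT\cong\TT^{\mathrm{ps}}\times_{i_*i^*\TT^{\mathrm{ps}}}i_*\ZZ$, as one checks on stalks. Therefore
\[
\brp\simeq\brs\times_{i_*i^*\TT^{\mathrm{ps}}}i_*\ZZ
\]
as sheaves of connective spectra. Take global sections. The last two terms give discrete groups, so $\pi_0$ preserves this pullback. This is the stated isomorphism.

Now write $c=(a,b)$ as in Proposition~\ref{prop:ps}. The germ of $(-1)^{x\cup x}$ at $w$ is the class of $-1$, so the condition $c_w=n(w)\omega$ is \eqref{eq:compatible}. The descriptions of $\Br'(X,\lambda)$ and $\Br(X,\lambda)$ follow from Recollection~\ref{rec:schemes}.
\end{proof}

\begin{corollary}\label{cor:ses}
There is a short exact sequence $0\to\Br'(X,\lambda)\to\Brp(X,\lambda)\to\HH^1_{C_2}(X,\ZZ^-)\to0$.
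\end{corollary}
\begin{proof}
Near a point of $W$, a class $a$ is \'etale locally equal to $0$ or to $x$. So $w\mapsto a_w$ is locally constant. Lift it to a function $n$ with values in $\{0,1\}$. Then $(a,0,n)$ satisfies \eqref{eq:compatible}.
\end{proof}

\subsection{Examples}\label{ss:examples}

For the trivial involution we have $W=X_{\FF_2}$, and the formula simplifies.

\begin{corollary}\label{cor:trivial}
For every quasicompact quasiseparated scheme $X$ there is a natural isomorphism
\[
\Brp(X,\id)\cong\HH^2_{\mathrm{fppf}}(X,\mu_2)\times\Big(C(X,\ZZ/4)\times_{C(X_{\FF_2},\ZZ/4)}C(X_{\FF_2},\ZZ)\Big).
\]
On the first factor, the forgetful map to $\pi_0\br(X)$ is induced by $\mu_2\subset\Gm$.
\end{corollary}
\begin{proof}
The periodic resolution identifies $(\Gm^-)^{\hC}$ with the complex of \'etale sheaves
\[
\Gm\xrightarrow{\ 2\ }\Gm\xrightarrow{\ 0\ }\Gm\xrightarrow{\ 2\ }\Gm\longrightarrow\cdots,
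\]
and likewise for $\ZZ^-$. The complex $\Gm\xrightarrow{2}\Gm$ computes the flat cohomology of $\mu_2$. Hence
\[
\HH^1_{C_2}(X,\ZZ^-)=C(X,\ZZ/2)\cdot x,\qquad\HH^2_{C_2}(X,\Gm^-)=\HH^2_{\mathrm{fppf}}(X,\mu_2)\times\mu_2(X).
\]
The classes $(-1)^{a\cup a'}$ lie in the factor $\mu_2(X)$, and the factor $\HH^2_{\mathrm{fppf}}$ vanishes \'etale locally. So $\Brs(X,\id)=\HH^2_{\mathrm{fppf}}(X,\mu_2)\times\TT^{\mathrm{ps}}(X)$ as groups. Since $\brp\simeq\brs\times_{\TT^{\mathrm{ps}}}\TT$, we get $\Brp(X,\id)=\HH^2_{\mathrm{fppf}}(X,\mu_2)\times\TT(X)$. Finally, \eqref{eq:stalks} shows that $\TT$ and $\ZZ/4\times_{i_*\ZZ/4}i_*\ZZ$ are the same quotient of the constant sheaf $\ZZ$.
\end{proof}

For a general involution, the sequence $0\to\Gm^-\to\Gm\otimes\ZZ[C_2]\to\Gm\to0$ gives an exact sequence
\begin{equation}\label{eq:les}
\Piccl(X)\to\HH^1_{C_2}(X,\Gm)\to\HH^2_{C_2}(X,\Gm^-)\to\HH^2_{\et}(X,\Gm)\to\HH^2_{C_2}(X,\Gm),
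\end{equation}
whose first map sends $L$ to the equivariant line bundle $L\otimes\lambda^*L$.

\begin{example}\label{ex:curve}
Let $X$ be a smooth connected projective curve over an algebraically closed field $k$, and let $\lambda\neq\id$ be a $k$-linear involution with $r\geq1$ fixed points. Since $X$ is normal and connected, $\HH^1_{C_2}(X,\ZZ^-)=\{0,x\}$. By Tsen's theorem and \eqref{eq:les}, $\HH^2_{C_2}(X,\Gm^-)$ is the group of equivariant line bundles modulo those of the form $L\otimes\lambda^*L$.

By Hilbert's Theorem 90 every equivariant line bundle comes from an invariant divisor $\Delta$. In the quotient we may take $\Delta$ to be a sum of distinct fixed points. The germ of the resulting class is trivial outside $\Delta$. At a point of $\Delta$ with uniformizer $\varpi$ it is $\varpi/\bar\varpi$, which is nontrivial because there is no invariant uniformizer. So $\HH^2_{C_2}(X,\Gm^-)=(\ZZ/2)^r$, and its elements are detected by their germs.

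If $\operatorname{char}k\neq2$, then $W$ is empty and $\omega$ has order $4$, so $\Brp(X,\lambda)\cong\ZZ/4\times(\ZZ/2)^{r-1}$. If $\operatorname{char}k=2$, then \eqref{eq:compatible} forces $b=0$. Hence
\[
\Brp(X,\lambda)=\{n\in\ZZ^r: n_1\equiv\dots\equiv n_r\bmod2\},\qquad\Br(X,\lambda)=(2\ZZ)^r.
\]
\end{example}

\begin{example}
Let $X=\mathbb A^2_\CC\setminus\{0\}$ with the free involution $\lambda=-1$. Its units are constant, and $\Piccl(X)=\HH^2_{\et}(X,\Gm)=0$. So the sequence of Corollary~\ref{cor:ses} is $0\to\ZZ/2\to\ZZ/4\to\ZZ/2\to0$, as it is for a point. In particular, the splitting for free involutions asserted in \cite[Theorem 7.3.1(1)]{BRY} exists in general only as a map of sets.
\end{example}

\section{Comparisons to previous work}\label{s:comparisons}

We conclude by relating the computation to ordinary algebras with involution in \S\ref{ss:classical}, and to Saltman's theorem in \S\ref{ss:saltman}.

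\subsection{Comparison to Parimala--Srinivas and Fr\"ohlich--Wall}\label{ss:classical}

\begin{definition}
Let $E$ be a vector bundle of everywhere positive rank on $X$, with a nondegenerate $\OO_X$-valued $\lambda$-hermitian form $h$. Write $\Ad(E,h)$ for $\mathcal End(E)$ with the adjoint involution. Two ordinary Azumaya algebras with $\lambda$-involution are \emph{equivalent} if there is an isomorphism
\[
(A,\tau)\otimes\Ad(E,h)\cong(A',\tau')\otimes\Ad(E',h')
\]
for some $(E,h)$ and $(E',h')$. Let $\Brh(X,\lambda)$ be the set of equivalence classes, with the tensor product.
\end{definition}

\begin{proposition}\label{prop:hermitian}
There is a natural multiplicative injection $\kappa\colon\Brh(X,\lambda)\to\HH^2_{C_2}(X,\Gm^-)$. Its image is the subgroup of classes whose image in $\HH^2_{\et}(X,\Gm)$ lies in $\Br(X)$.
\end{proposition}
\begin{proof}
The linear autoequivalences of the stack of vector bundles are given by line bundles. They are thus the autoequivalences of degree zero of the stack of perfect complexes. So the fiber $B^2\Gm^-$ in \eqref{eq:deg} classifies $\OO_X$-linear stacks $\mathcal V$ which are \'etale locally equivalent to vector bundles, compatibly with tensor products and opposites. Hence $\HH^2_{C_2}(X,\Gm^-)$ is the group of equivalence classes of such stacks equipped with a $\lambda$-semilinear duality $D$. The image of $(\mathcal V,D)$ in $\HH^2_{\et}(X,\Gm)$ lies in $\Br(X)$ exactly when $\mathcal V$ has a global object of everywhere positive rank.

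Let $\kappa(A,\tau)$ be the class of the stack of locally finitely generated projective right $A$-modules, with the duality $\mathcal Hom_A(-,A)$ twisted by $\tau$. This is multiplicative. Suppose that $(P,h)$ is a nondegenerate hermitian object of everywhere positive rank in some $(\mathcal V,D)$. By hermitian Morita theory \cite[Chapter I, \S9]{Knus}, the equivalence $\mathcal Hom(P,-)$ shows that $(\mathcal V,D)$ has class $\kappa(\Ad(P,h))$. In particular $\kappa$ vanishes on the algebras $\Ad(E,h)$, so it is well defined. Taking for $(P,h)$ a hyperbolic object $P_0\oplus DP_0$ shows that the image is as stated.

If $\kappa(A,\tau)=0$, then a trivialization carries the hermitian module $A$ to a hermitian vector bundle $(E,h)$, and $(A,\tau)\cong\Ad(E,h)$. Now suppose that $\kappa(A,\tau)=\kappa(A',\tau')$, and choose $(A'',\tau'')$ with the opposite class. Then $A''\otimes A'$ and $A''\otimes A$ are both of the form $\Ad(E,h)$. The isomorphism $A\otimes(A''\otimes A')\cong A'\otimes(A''\otimes A)$ shows that $(A,\tau)$ and $(A',\tau')$ are equivalent.
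\end{proof}

\begin{remark}
In the two cases of \cite{PS}, the group $\Brh(X,\lambda)$ is the one defined there. The proof also shows that two algebras with involution are equivalent exactly when there is a hermitian Morita equivalence between them. So for affine $X$ we recover the group of \cite{FrW}, in the form recalled in \cite[\S6.3]{BRY}.
\end{remark}

\begin{corollary}\label{cor:classical}
For every scheme with involution there is a natural isomorphism
\[
\Br(X,\lambda)\cong\big\{(\alpha,m)\in\Brh(X,\lambda)\times C(W,\ZZ)\ :\ \kappa(\alpha)_w=(-1)^{m(w)}\text{ for all }w\in W\big\}.
\]
The projection to $\Brh(X,\lambda)$ is an isomorphism if $W$ is empty. Otherwise its kernel contains an element of infinite order.
\end{corollary}
\begin{proof}
Put $a=0$ in Theorem~\ref{intro:main}. Then \eqref{eq:compatible} says that $n=2m$ and $b_w=(-1)^{m(w)}$, and Proposition~\ref{prop:hermitian} gives the isomorphism. If $W$ is nonempty, then $(\alpha,m)=(0,2)$ lies in the kernel and has infinite order.
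\end{proof}

\subsection{Saltman's theorem for ring spectra}\label{ss:saltman}

We begin with the example which shows that connectivity is needed.

\begin{example}\label{ex:clifford}
Let $R=\CC[u^{\pm1}]$ with $|u|=2$, and let $A=\CC[z^{\pm1}]$ with $|z|=1$ and $z^2=u$. We regard $R$ as a commutative differential graded algebra and $A$ as an associative one, both with zero differential. The $R$-module $A$ is free on $1$ and $z$. Left multiplication $\ell$ by $z$ sends $(1,z)$ to $(z,u)$, and signed right multiplication $r$ sends it to $(z,-u)$. So $1,\ell,r,\ell r$ form a basis of $\End_R(A)$, and $A$ is Azumaya. In $A^{\op}$ we have $z^2=-u$. Hence $z\mapsto\sqrt{-1}\,z$ defines an isomorphism $A\cong A^{\op}$, and $2[A]=0$.

Every compact $A$-module is free, since $\pi_*A$ is a graded division ring with a unit in degree one. So any $A'$ Morita equivalent to $A$ has $\pi_*A'=\mathrm M_n(\CC[z^{\pm1}])$ for some $n\geq1$. An involution of $A'$ would induce a $\pi_*R$-linear map $\tau$ on this graded ring with
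\[
\tau^2=\id,\qquad\tau(ab)=(-1)^{|a||b|}\tau(b)\tau(a).
\]
The elements of degree one which commute with $\pi_0A'$ form the line $\CC z$, so $\tau(z)=\pm z$. Then $u=\tau(z^2)=-\tau(z)^2=-u$, a contradiction. Thus $A$ is not involutive over $R^{\mathrm s}$, although $2[A]=0$ and $R^{\tC}=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{intro:saltman}]
(1) There is a map $R^{\gs}\to R^{\mathrm s}$, so the first condition implies the second. An involution of $A'$ is in particular an equivalence $A'\simeq A'^{\op}$, so the second implies the third.

Suppose that $2[A]=0$. By Corollary~\ref{cor:gs} and Recollection~\ref{rec:AG}, we may replace $R$ by $\pi_0R$. The group $\HH^1_{\et}(R,\ZZ)$ has no $2$-torsion, because $\HH^0(R,\ZZ)\to\HH^0(R,\ZZ/2)$ is surjective. So $[A]$ is a $2$-torsion element of $\HH^2_{\et}(R,\Gm)$. By the Kummer sequence it comes from $\HH^2_{\mathrm{fppf}}(R,\mu_2)$, and by Corollary~\ref{cor:trivial} it lifts to $\Brp(R^{\gs})$.

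(2) Since $2$ is invertible, modules over $(R^{\mathrm s})^L$ are the same as $R$-modules with $C_2$-action. The norm of $A$ is $A\otimes_RA$ with the swap action. A splitting is therefore an equivariant $R$-linear equivalence $\Mod_R\simeq\Mod_{A\otimes_RA}$, that is, a nullhomotopy of the map $BC_2=\RP^\infty\to\Omega^\infty\br(R)$ in the statement.

The obstructions to extending a nullhomotopy from $\RP^2$ lie in the groups $\HH^j(\RP^\infty,\RP^2;\pi_j\br(R))$. These vanish for $j\leq2$, as there are no relative cells in those dimensions. For $j\geq3$ the group $\pi_j\br(R)=\pi_{j-2}R$ is a $\ZZ[1/2]$-module, and the obstruction groups vanish because $\RP^2$ and $\RP^\infty$ are both $\ZZ[1/2]$-acyclic. The criterion now follows from Theorem~\ref{thm:norm}, and the last assertion is Example~\ref{ex:clifford}.

(3) For the Tate structure, the geometric fixed points of the norm of $A$ are $A$ itself. The geometric fixed points of a splitting therefore give a Morita equivalence between $R$ and $A$. The converse is clear.
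\end{proof}

\end{document}
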